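\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Id}{\mathbf I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\imT}{\mathrm{im}_{\mathrm T}}
\newcommand{\Qr}{Q_{\mathrm{red}}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\mg}{\mathrm{mag}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
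\DeclareMathOperator{\supp}{supp}

\title[A hierarchy of models for magnetoelastic plates]{A hierarchy of reduced models for clamped plates in nonlinear magnetoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{magnetoelasticity, Eulerian-Lagrangian energies, dimension reduction, $\Gamma$-convergence, von K\'arm\'an plates, F\"oppl membranes}
\subjclass[2020]{74F15, 74K20, 49J45}

\begin{document}

\begin{abstract}
We study clamped magnetoelastic plates of thickness $h$, with magnetizations defined on the deformed set, deformations in $W^{1,p}$, and elastic energy of order $h^\beta$ per unit volume. The $\Gamma$-limit as $h\to0^+$ was known for $p>3$ and $\beta>\max\{6,p\}$. We compute it for all $p>2$ and $\beta>1$, and for all $\beta>0$ when $p\geq4$. The reduced model is of linearized von K\'arm\'an type for $\beta>4$, of von K\'arm\'an type for $\beta=4$, and of relaxed F\"oppl type for $\beta<4$. Then, we prove the convergence of almost minimizers under applied loads. Finally, we show that the threshold $\beta>1$ is sharp for $2<p<3$: at the critical energy, a volume-preserving deformation can disconnect the deformed set.
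\end{abstract}
\maketitle

\section{Introduction}

A magnetoelastic body changes its shape when it is magnetized. In the theory of Brown \cite{brown}, its equilibria minimize an energy depending on a deformation, which is defined on the reference configuration, and on a magnetization, which is defined on the deformed one. Existence results for this mixed Eulerian-Lagrangian problem can be found in \cite{BHM,Bq,BDK}, and its linearization is studied in \cite{AKM}.

For thin bodies, it is natural to look for two-dimensional models. In elasticity, these form a hierarchy indexed by the scaling of the energy \cite{FJM1,FJM2}. For clamped plates, the scalings above the von K\'arm\'an one lead to a relaxed F\"oppl theory, as shown by Conti, Maggi and M\"uller \cite{CMM}. Rigid magnetic films are treated in \cite{carbou,GJ}. In magnetoelasticity, reduced models have been obtained from the linear theory \cite{giang,KSZ} and from energies with second gradients \cite{DKPS}. The nonlinear theory without regularization is the subject of \cite{B,BK,TU}, and of the present paper.

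Let $\Omega_h=S\times(-h/2,h/2)$ be a plate clamped along its lateral boundary. Deformations are almost everywhere injective maps $\phi\in W^{1,p}(\Omega_h;\R^3)$. Magnetizations are maps $m$ on the deformed set $\Omega_h^\phi$ satisfying $|m\circ\phi|\det\nabla\phi=1$. The energy
\begin{equation}\label{eq:intro}
\frac1{h^{\beta+1}}\int_{\Omega_h}W_h(\nabla\phi,m\circ\phi)\dd X+\frac1h\int_{\Omega_h^\phi}|\nabla m|^2\dd\xi+\frac1{2h}\int_{\R^3}|\nabla\psi_m|^2\dd\xi
\end{equation}
is the sum of an elastic, an exchange and a magnetostatic term. The density $W_h$ accounts for a magnetostrictive strain of order $h^{\beta/2}$, and it grows at least like $(\det\nabla\phi)^{-a}$ under compression, for some $a>1$.

Bresciani and Kru\v z\'ik \cite{BK} computed the $\Gamma$-limit of \eqref{eq:intro} for $p>3$ and $\beta>6\vee p$. Incompressible plates \cite{B} and shallow shells \cite{TU} have been treated for $p>3$ and $\beta>2p$. To our knowledge, these are the widest ranges available. They cover only part of the linearized von K\'arm\'an regime $\beta>4$, and they exclude $p\leq3$; both limitations are pointed out in \cite{BK}. The proofs in these papers require the deformed plate to lie within distance $o(h)$ of the reference one. This fails for $\beta\leq4$, when deflections are at least as large as the thickness.

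Our main results are Theorems \ref{thm:gamma}, \ref{thm:min} and \ref{thm:sharp}. We describe them here and give the precise statements in Sections \ref{sec:static} and \ref{sec:sharp}.

In Theorem \ref{thm:gamma}, we compute the $\Gamma$-limit of \eqref{eq:intro} for $p>2$ and $\beta>0$, provided that
\begin{equation}\label{eq:H}
\beta>1\qquad\text{or}\qquad a(p-3)\geq1 .
\end{equation}
The second alternative always holds for $p\geq4$. No assumption on the elastic density is added to those of \cite{BK}. For $\beta>4$ the limit is the functional found in that paper. For $\beta=4$ it is a magnetoelastic von K\'arm\'an energy, and for $\beta<4$ it is a magnetoelastic F\"oppl energy relaxed by wrinkling. In Theorem \ref{thm:min}, we deduce the convergence of almost minimizers in the presence of applied loads.

In Theorem \ref{thm:sharp}, we show that \eqref{eq:H} cannot simply be dropped. If $2<p<3$ and $\beta\leq1$, there are states of bounded energy whose magnetization jumps across a curve. We do not know whether Theorem \ref{thm:gamma} holds in the remaining case, namely $\beta\leq1$ and $3\leq p<3+1/a$. It does hold for all $\beta>0$ and $p>2$ if deformations are required to be homeomorphisms (Remark \ref{rem:homeo}). Quasistatic evolutions, which are also studied in \cite{BK}, are not considered here.

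Our proof of compactness takes place in the reference configuration. The starting point is that, by the saturation constraint, a truncation of $m\circ\phi$ obeys the chain rule wherever $\phi$ stays away from the boundary of the deformed set. We then show that the remaining points are asymptotically negligible if $\beta>1$, and removable if $a(p-3)\geq1$. As in \cite{B,BK}, the deformed set is located by means of the topological degree, but we do this only in balls of size $h$. For the magnetostatic energy, we flatten the deformed plate by a Lipschitz truncation of its middle surface and then use the argument of \cite{GJ}. The treatment of the elastic energy is adapted from \cite{FJM2} for $\beta\geq4$ and from \cite{CMM} for $\beta<4$.

Section \ref{sec:basic} contains the model and the assumptions. Section \ref{sec:static} is devoted to Theorems \ref{thm:gamma} and \ref{thm:min}, and Section \ref{sec:sharp} to Theorem \ref{thm:sharp}.

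\subsection*{Notation}
We write $\wedge$ and $\vee$ for minimum and maximum, and $t^+=t\vee0$. For $x\in\R^3$, we set $x'=(x_1,x_2)$, and $\nabla'$ is the gradient in these two variables. The upper left $2\times2$ block of $F\in\R^{3\times3}$ is $F''$, and $\Sigma^\#\in\R^{3\times3}$ is the extension of $\Sigma\in\R^{2\times2}$ by zeros. The identity matrix is $\Id$, and inequalities between symmetric matrices are meant in the sense of quadratic forms. The Lebesgue measure of a set $A$ is $|A|$. Functions of $x'$ are also regarded as functions of $x$. The parameter $h$ is small and tends to zero along a sequence, and subsequences are not relabeled.

\section{Basic setting}\label{sec:basic}

We first describe the model and then rewrite it on a fixed domain. For $p>3$, the setting is that of \cite{BK}.

\subsection{The static model}
Let $S\subset\R^2$ be a bounded connected Lipschitz domain, $I=(-1/2,1/2)$ and $\Omega_h=S\times hI$. Fix $p>2$. A \emph{deformation} is a map $\phi\in W^{1,p}(\Omega_h;\R^3)$ which is injective outside a null set and satisfies
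\[
J_\phi:=\det\nabla\phi>0\ \text{ a.e. in }\Omega_h,\qquad\phi=\mathrm{id}\ \text{ on }\partial S\times hI.
\]
If $O\subset\subset\Omega_h$ is open and $\phi$ is continuous on $\partial O$, we consider the open set
\[
\imT(\phi,O):=\{\xi\in\R^3\setminus\phi(\partial O):\ \deg(\phi,O,\xi)\neq0\}.
\]
The \emph{deformed configuration} $\Omega_h^\phi$ is defined as follows.
\begin{itemize}
\item If $p>3$, we take the continuous representative of $\phi$ and set $\Omega_h^\phi:=\phi(\Omega_h)\setminus\phi(\partial\Omega_h)$. This set is open \cite[Lemma 2.1]{BDK}. In this case, we call \emph{good} every ball $B\subset\subset\Omega_h$.
\item If $2<p\leq3$, we follow \cite{BHM}. We exclude cavitation by also requiring that $J_\phi\in L^1(\Omega_h)$ and
\begin{equation}\label{eq:div}
\dv\big((\adj\nabla\phi)\,g\circ\phi\big)=(\dv g)\circ\phi\,J_\phi\quad\text{in }\mathcal D'(\Omega_h),\quad\text{for all }g\in C^1_c(\R^3;\R^3).
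\end{equation}
Then $\Omega_h^\phi$ is the union of the sets $\imT(\phi,O)$ over the \emph{good} open sets $O\subset\subset\Omega_h$ of \cite{BHM}. On the boundary of such a set, the trace of $\phi$ is of class $W^{1,p}$, hence continuous. For every $X\in\Omega_h$ and almost every $r<\dist(X;\partial\Omega_h)$, the ball $B(X,r)$ is good.
\end{itemize}
Let $\Omega_h^*\subset\Omega_h$ be a set of full measure on which $\phi$ is injective and approximately differentiable. We use two known formulas. The area formula states that $\int_Af\circ\phi\,J_\phi\dd X=\int_{\phi(A\cap\Omega_h^*)}f\dd\xi$ for $A$ measurable and $f\geq0$ Borel. The degree formula states that, for every good set $O$,
\begin{equation}\label{eq:deg}
|\phi(\partial O)|=0,\qquad\deg(\phi,O,\cdot)=\chi_{\phi(O\cap\Omega_h^*)}\quad\text{a.e. in }\R^3;
\end{equation}
see \cite[Chapter 5]{FG} for $p>3$ and \cite[Theorem 4.1]{BHM} for $p\leq3$.

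\begin{lemma}[Deformed configuration]\label{lem:conf}
Let $\phi$ be a deformation.
\begin{enumerate}[(i)]
\item For every Borel function $f\geq0$, we have $\int_{\Omega_h}f\circ\phi\,J_\phi\dd X=\int_{\Omega_h^\phi}f\dd\xi$. In particular, $\phi\in\Omega_h^\phi$ almost everywhere, and preimages of null sets are null.
\item If $B$ is a good ball, then $\imT(\phi,B)\subset\Omega_h^\phi$, and $\phi\in\imT(\phi,B)$ almost everywhere in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Preimages of null sets are null by the area formula. By \eqref{eq:deg}, the sets $\imT(\phi,O)$ and $\phi(O\cap\Omega_h^*)$ differ by a null set whenever $O$ is good. This gives the second claim in (ii). Moreover, $\Omega_h^\phi$ and $\phi(\Omega_h^*)$ differ by a null set. For $p\leq3$, this is seen by passing to countable subcovers. For $p>3$, it follows from the Lusin property (N) of a $W^{1,p}$ extension of $\phi$. Hence (i) holds.

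It remains to prove the inclusion in (ii) for $p>3$. Let $\xi\in\imT(\phi,B)$, so that $\xi\in\phi(B)$. Suppose that $\xi\in\phi(\partial\Omega_h)$. By continuity, $\phi$ maps some nonempty open set $V\subset\Omega_h\setminus\overline B$ into $\imT(\phi,B)$. The set $\phi(V\cap\Omega_h^*)$ has positive measure and, up to a null set, it is contained in $\phi(B\cap\Omega_h^*)$. This contradicts the injectivity of $\phi$ on $\Omega_h^*$.
\end{proof}

A \emph{magnetization} is a map $m\in W^{1,2}(\Omega_h^\phi;\R^3)$ satisfying the saturation constraint
\begin{equation}\label{eq:sat}
|m\circ\phi|\,J_\phi=1\quad\text{a.e. in }\Omega_h.
\end{equation}
Its stray-field potential $\psi_m\in L^2_{\rm loc}(\R^3)$ has square-integrable gradient and solves
\begin{equation}\label{eq:max}
\int_{\R^3}\nabla\psi_m\cdot\nabla\varphi\dd\xi=\int_{\Omega_h^\phi}m\cdot\nabla\varphi\dd\xi\quad\text{for all }\varphi\in L^2_{\rm loc}(\R^3)\text{ with }\nabla\varphi\in L^2(\R^3;\R^3).
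\end{equation}
In particular, $\|\nabla\psi_m\|_{L^2(\R^3)}\leq\|m\|_{L^2(\Omega_h^\phi)}$.

Fix $\beta>0$. For $\det F>0$ and $|\lambda|\det F=1$, the elastic density is
\[
W_h(F,\lambda):=\Phi\big(L_h(\lambda\det F)^{-1}F\big),\qquad L_h(z):=\Id+c_h\,z\otimes z,\qquad\lim_{h\to0^+}\frac{c_h}{h^{\beta/2}}=c_0\in\R .
\]
We only consider $h<1$ with $|c_h|\leq1/2$. The function $\Phi\geq0$ is defined and continuous on matrices with positive determinant. We assume:
\begin{enumerate}[\bf(i)]
\item \textbf{Normalization and frame indifference:} $\Phi(\Id)=0$, and $\Phi(R\,\Xi)=\Phi(\Xi)$ for all $R\in SO(3)$.
\item \textbf{Growth:} there are $C_0,C_1,C_2>0$ and $a>1$ such that
\begin{equation}\label{eq:growth}
\Phi(\Xi)\geq C_0\,\big(\dist^2(\Xi;SO(3))\vee\dist^p(\Xi;SO(3))\big),\qquad\Phi(\Xi)\geq C_1(\det\Xi)^{-a}-C_2 .
\end{equation}
\item \textbf{Regularity:} $\Phi$ is of class $C^2$ near $SO(3)$.
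\end{enumerate}
Thus $\Phi(\Id+G)=\frac12Q(G)+o(|G|^2)$ as $G\to0$. The quadratic form $Q$ depends only on $\sym G$ and is positive definite on symmetric matrices. The same is true of
\[
\Qr(\Sigma):=\min\{Q(G):\ G\in\R^{3\times3},\ G''=\Sigma\},\qquad\Sigma\in\R^{2\times2}.
\]

\subsection{Change of variables and rescaling}
Let $\Omega:=S\times I$, $\pi_h(x):=(x',hx_3)$ and $\nabla_h:=(\nabla',h^{-1}\partial_3)$. The class $\mathcal Q_h$ of admissible states consists of the pairs $q=(y,m)$, where $y=\phi\circ\pi_h$ for a deformation $\phi$, and $m$ is a magnetization on $\Omega^y:=\Omega_h^\phi$. The energy \eqref{eq:intro} becomes
\[
E_h(q):=\frac1{h^\beta}\int_\Omega W_h(\nabla_hy,m\circ y)\dd x+\frac1h\int_{\Omega^y}|\nabla m|^2\dd\xi+\frac1{2h}\int_{\R^3}|\nabla\psi_m|^2\dd\xi .
\]
Its three terms are called $E_h^\el(q)$, $E_h^\exc(q)$ and $E_h^\mg(q)$.

\section{Static setting}\label{sec:static}

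We compute the $\Gamma$-limit of $(E_h)$ in Subsection \ref{sub:gamma} and add applied loads in Subsection \ref{sub:min}.

\subsection{Static $\Gamma$-convergence}\label{sub:gamma}
The orders of magnitude of strains and deflections are
\[
\eps_h:=h^{\beta/2},\qquad\tau_h:=h^{\beta/4}\wedge h^{\beta/2-1}.
\]
Note that $\eps_h\leq\tau_h$, $\tau_h^2\leq\eps_h$ and $h\tau_h\leq\eps_h$. We set
\[
\kappa:=\lim_{h\to0^+}\frac{\tau_h^2}{\eps_h}=\begin{cases}1&\text{if }\beta\leq4,\\0&\text{if }\beta>4,\end{cases}\qquad\iota:=\lim_{h\to0^+}\frac{h\tau_h}{\eps_h}=\begin{cases}0&\text{if }\beta<4,\\1&\text{if }\beta\geq4.\end{cases}
\]
With $q_h=(y_h,m_h)\in\mathcal Q_h$ we always associate the averaged displacements and the Lagrangian magnetization
\[
u_h:=\frac1{\eps_h}\int_I(y_h'-x')\dd x_3,\qquad v_h:=\frac1{\tau_h}\int_Iy_h^3\dd x_3,\qquad z_h:=m_h\circ y_h\,\det\nabla_hy_h .
\]
By \eqref{eq:sat}, $|z_h|=1$. The membrane strain is $\mathcal E(u,v):=\sym\nabla'u+\frac\kappa2\nabla'v\otimes\nabla'v$.

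\emph{Von K\'arm\'an regimes $(\beta\geq4)$.} We set $\mathcal Q_0:=W^{1,2}_0(S;\R^2)\times W^{2,2}_0(S)\times W^{1,2}(S;\Sph)$ and, for $q_0=(u,v,\zeta)\in\mathcal Q_0$,
\[
E_0^\el(q_0):=\frac12\int_S\Qr\big(\mathcal E(u,v)-c_0\,\zeta'\otimes\zeta'\big)\dd x'+\frac1{24}\int_S\Qr\big((\nabla')^2v\big)\dd x'.
\]
We write $q_h\to q_0$ if $u_h\wk u$ and $v_h\to v$ in $W^{1,2}(S)$, and $z_h\to\zeta$ in $L^1(\Omega)$.

\emph{F\"oppl regime $(\beta<4)$.} For $u\in L^2(S;\R^2)$ and $v\in W^{1,2}_0(S)$, let
\[
\mathcal S(u,v):=\big\{\Sigma\in L^2(S;\R^{2\times2}_{\rm sym}):\ \mathcal E(u,v)\leq\Sigma\ \text{ in }\mathcal D'(\R^2)\big\},
\]
where $u$, $v$ and $\Sigma$ are extended by zero. This set is closed and convex. The class $\mathcal Q_0$ consists of the triples $q_0=(u,v,\zeta)$ with $\mathcal S(u,v)\neq\emptyset$ and $\zeta\in W^{1,2}(S;\Sph)$, and
\[
E_0^\el(q_0):=\min_{\Sigma\in\mathcal S(u,v)}\frac12\int_S\Qr\big(\Sigma-c_0\,\zeta'\otimes\zeta'\big)\dd x'.
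\]
We write $q_h\to q_0$ if $u_h\wk u$ in $L^2(S)$, $v_h\wk v$ in $W^{1,2}(S)$, and $z_h\to\zeta$ in $L^1(\Omega)$.

In all regimes, the reduced energy is
\[
E_0(q_0):=E_0^\el(q_0)+\int_S|\nabla'\zeta|^2\dd x'+\frac12\int_S|\zeta^3|^2\dd x'.
\]

\begin{theorem}[Static $\Gamma$-convergence]\label{thm:gamma}
Let $p>2$ and $\beta>0$, and let $\Phi$ satisfy the assumptions of Section \ref{sec:basic}. Suppose that $\beta>1$ or $a(p-3)\geq1$.
\begin{enumerate}[(i)]
\item \textbf{(Compactness and lower bound).} Let $q_h\in\mathcal Q_h$ satisfy $\sup_hE_h(q_h)<+\infty$. Then, up to subsequences, $q_h\to q_0$ for some $q_0\in\mathcal Q_0$. Along every subsequence such that $q_h\to q_0$, we have
\[
E_0(q_0)\leq\liminf_{h\to0^+}E_h(q_h).
\]
\item \textbf{(Optimality of the lower bound).} For every $q_0\in\mathcal Q_0$, there are $q_h\in\mathcal Q_h$ such that $q_h\to q_0$ and $E_h(q_h)\to E_0(q_0)$. If $\beta\geq4$, also $u_h\to u$ strongly in $W^{1,2}(S)$.
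\end{enumerate}
\end{theorem}

\begin{remark}[Wrinkling]
Let $\beta<4$. If $u\in W^{1,2}_0(S;\R^2)$ and $v\in W^{1,4}_0(S)$, then
\[
E_0^\el(q_0)=\frac12\int_S\min_{M\geq0}\Qr\big(\mathcal E(u,v)+M-c_0\,\zeta'\otimes\zeta'\big)\dd x'.
\]
The matrix $M$ is the excess length stored in wrinkles. In particular, if $c_0\geq0$, the state $(0,0,\zeta)$ has no elastic energy for any $\zeta$, because the magnetostrictive elongation is released by wrinkling.
\end{remark}

\subsubsection{Compactness}
We will use the following two forms of geometric rigidity.

\begin{lemma}[Rigidity, {\cite[Theorem 3.1]{FJM1} and \cite[Theorem 6]{FJM2}}]\label{lem:rig}
\leavevmode
\begin{enumerate}[(i)]
\item If $B\subset\R^3$ is a ball and $\phi\in W^{1,2}(B;\R^3)$, there is $R\in SO(3)$ such that $\|\nabla\phi-R\|_{L^2(B)}\leq C\|\dist(\nabla\phi;SO(3))\|_{L^2(B)}$, with $C$ universal.
\item If $y\in W^{1,2}(\Omega;\R^3)$, there is $P\in W^{1,2}(S;\R^{3\times3})$ such that
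\[
\|\nabla_hy-P\|_{L^2(\Omega)}+h\|\nabla'P\|_{L^2(S)}\leq C(S)\,\|\dist(\nabla_hy;SO(3))\|_{L^2(\Omega)}.
\]
\end{enumerate}
\end{lemma}

For $q_h\in\mathcal Q_h$, we write
\begin{gather*}
F_h:=\nabla_hy_h,\qquad J_h:=\det F_h,\qquad d_h:=\dist(F_h;SO(3)),\qquad\Xi_h:=L_h(z_h)^{-1}F_h,\\
U_h:=y_h-\pi_h,\qquad\Sigma_h:=\frac{(F_h^\top F_h-\Id)''}{2\eps_h},\qquad G_h:=\frac{(\Xi_h^\top\Xi_h)^{1/2}-\Id}{\eps_h}.
\end{gather*}
Then $\Phi(\Xi_h)=\Phi(\Id+\eps_hG_h)$ and $\eps_h|G_h|=\dist(\Xi_h;SO(3))$. From $F_h=L_h(z_h)\Xi_h$ and from $F_h=\Id+\nabla_hU_h$, we get the identities
\begin{align}
\frac{F_h^\top F_h-\Id}{2\eps_h}&=G_h+\frac{\eps_h}2G_h^2+\frac{2c_h+c_h^2}{2\eps_h}\,(\Xi_h^\top z_h)\otimes(\Xi_h^\top z_h),\label{eq:id1}\\
\Sigma_h&=\frac1{\eps_h}\sym\nabla'U_h'+\frac1{2\eps_h}(\nabla'U_h)^\top\nabla'U_h.\label{eq:id2}
\end{align}
Averaging \eqref{eq:id2} in $x_3$ and using the Jensen inequality, we find
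\begin{equation}\label{eq:id3}
\int_I\Sigma_h\dd x_3=\sym\nabla'u_h+\frac{\tau_h^2}{2\eps_h}\nabla'v_h\otimes\nabla'v_h+M_h\qquad\text{with }M_h\geq0.
\end{equation}

\begin{lemma}[A priori estimates]\label{lem:apriori}
Let $q_h\in\mathcal Q_h$ and $\mathsf e_h:=E_h^\el(q_h)+1$. With $C$ independent of $h$ and $q_h$,
\begin{gather}
\int_\Omega d_h^2\vee d_h^p\dd x\leq C\eps_h^2\mathsf e_h,\qquad\int_\Omega J_h^{-a}\dd x\leq C(1+\eps_h^2\mathsf e_h),\label{eq:ap1}\\
\|F_h-\Id\|^2_{L^2(\Omega)}\leq C\eps_h(\sqrt{\mathsf e_h}+\eps_h\mathsf e_h),\qquad\|F_h-\Id\|_{L^2(\Omega)}\leq C\frac{\eps_h}h\sqrt{\mathsf e_h},\label{eq:ap2}\\
\|u_h\|_{L^2(S)}+\|v_h\|_{W^{1,2}(S)}\leq C(\sqrt{\mathsf e_h}+\eps_h\mathsf e_h).\label{eq:ap3}
\end{gather}
\end{lemma}
\begin{proof}
We have $d_h\leq C(\dist(\Xi_h;SO(3))+\eps_h)$ and $J_h=(1+c_h)\det\Xi_h$. Hence \eqref{eq:ap1} follows from \eqref{eq:growth}.

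The third column of a rotation is the cross product of the first two, so that
\begin{equation}\label{eq:col}
|F_h-\Id|\leq C\big(d_h+|F_he_1-e_1|+|F_he_2-e_2|\big).
\end{equation}
For $i=1,2$, the boundary condition gives $\int_\Omega(F_he_i-e_i)\dd x=0$. Therefore
\[
\int_\Omega|F_he_i-e_i|^2\dd x=\int_\Omega(|F_he_i|^2-1)\dd x\leq\int_\Omega(2d_h+d_h^2)\dd x.
\]
Also, Lemma \ref{lem:rig}(ii) and the Poincar\'e inequality for $P$ give $\|F_he_i-e_i\|_{L^2}\leq Ch^{-1}\|d_h\|_{L^2}$. With \eqref{eq:col}, these two bounds prove \eqref{eq:ap2}.

Next, $\|\Sigma_h\|_{L^1}\leq C\eps_h^{-1}\int_\Omega(d_h+d_h^2)\dd x\leq C(\sqrt{\mathsf e_h}+\eps_h\mathsf e_h)$. We take the trace in \eqref{eq:id3} and integrate over $S$. As $u_h\in W^{1,2}_0(S;\R^2)$, the first term on the right drops out. Thus the other two terms, and consequently $\sym\nabla'u_h$, are bounded in $L^1(S)$ by $C\|\Sigma_h\|_{L^1}$. The bound on $u_h$ follows from the inequality $\|u\|_{L^2(\R^2)}\leq C\|\sym\nabla'u\|_{L^1(\R^2)}$ for compactly supported fields \cite{strauss}. If $\beta\leq4$, then $\tau_h^2=\eps_h$ and we have also bounded $\nabla'v_h$. If $\beta>4$, then $\tau_h=\eps_h/h$ and we use the second estimate in \eqref{eq:ap2}.
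\end{proof}

In particular, since $a>1$, a uniform bound on $E_h^\el(q_h)$ implies
\begin{equation}\label{eq:basic}
F_h\to\Id\ \text{ in }L^2(\Omega),\qquad J_h\to1\ \text{ in measure},\qquad J_h^{-1}\to1\ \text{ in }L^1(\Omega).
\end{equation}

The next three lemmas concern a single deformation $\phi$ with a magnetization $m$, and we abbreviate $D:=\Omega_h^\phi$. Fix $\theta\in C^1_c([0,3);[0,1])$ with $\theta=1$ on $[0,2]$, and let $T(\lambda):=\theta(|\lambda|)\lambda$ for $\lambda\in\R^3$. We set
\begin{equation}\label{eq:w}
w:=T(m\circ\phi),\qquad\Gamma:=\nabla T(m\circ\phi)\,(\nabla m\circ\phi)\,\nabla\phi .
\end{equation}
By \eqref{eq:sat}, both maps vanish where $J_\phi<1/3$. Thus $|\Gamma|\leq CJ_\phi^{1/2}|\nabla m\circ\phi||\nabla\phi|$, and $\Gamma\in L^1(\Omega_h)$ by Lemma \ref{lem:conf}(i).

The first lemma is an approximation result in the Sobolev space with weight $|m|$. Its proof is in the spirit of the density theorems for weights with Sobolev regularity, see \cite{CF}.

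\begin{lemma}[Chain rule]\label{lem:chain}
Let $O\subset\Omega_h$ be open and let $K\subset D$ be compact. If $\phi\in K$ almost everywhere in $O$, then $w\in W^{1,1}(O;\R^3)$ and $\nabla w=\Gamma$ in $O$.
\end{lemma}
\begin{proof}
Let $\rho_r$ be the rescalings of a radial mollifier supported in the unit ball and positive in its interior. For small $r$, the map $f_r:=\theta(|m|*\rho_r)\,(m*\rho_r)$ is of class $C^1$ near $K$. Hence $f_r\circ\phi\in W^{1,p}(O;\R^3)$, with gradient $(\nabla f_r\circ\phi)\nabla\phi$. As $r\to0$, we have $f_r\to T(m)$ and $\nabla f_r\to\nabla T(m)\nabla m$ almost everywhere in $K$. The compositions with $\phi$ then converge almost everywhere in $O$. Since $|f_r|\leq3$, it suffices to show that $\nabla f_r\circ\phi$ is bounded in $L^2(O)$. Indeed, it then converges weakly in $L^2(O)$, so that $\nabla(f_r\circ\phi)\wk\Gamma$ in $L^1(O)$.

Set $K_r:=K\cap\{|m|*\rho_r\leq3\}$. On $K$ we have $|\nabla f_r|\leq C\chi_{K_r}\,(|\nabla m|*\rho_r)$. By \eqref{eq:sat}, Lemma \ref{lem:conf}(i), and the theorems of Jensen and Fubini,
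\[
\int_O|\nabla f_r\circ\phi|^2\dd X\leq\int_K|\nabla f_r|^2|m|\dd\xi\leq C\int_D|\nabla m|^2\,\big((\chi_{K_r}|m|)*\rho_r\big)\dd\xi .
\]
For any $\xi$, the set $K_r\cap B(\xi,r)$ is covered by at most $125$ balls $B(\xi_j,r/2)$ with $\xi_j\in K_r$. The integral of $|m|$ over each of them is at most $Cr^3(|m|*\rho_r)(\xi_j)\leq3Cr^3$. Therefore $(\chi_{K_r}|m|)*\rho_r\leq C$, which concludes the proof.
\end{proof}

\begin{lemma}[Almost rigid balls]\label{lem:balls}
There is $\delta_0=\delta_0(p)>0$ with the following property. If $B(X,8r)\subset\Omega_h$ and
\begin{equation}\label{eq:rigidball}
\int_{B(X,8r)}\dist^2(\nabla\phi;SO(3))\vee\dist^p(\nabla\phi;SO(3))\leq\delta_0r^3,
\end{equation}
then $w\in W^{1,1}(B(X,2r);\R^3)$ and $\nabla w=\Gamma$ in $B(X,2r)$.
\end{lemma}
\begin{proof}
After a translation and a dilation, we may assume that $X=0$ and $r=1$. We write $B_t=B(0,t)$. By Lemma \ref{lem:rig}(i), there is a rigid motion $\Lambda$ such that $\phi-\Lambda$ has zero mean and $\|\phi-\Lambda\|^2_{W^{1,2}(B_8)}\leq C\delta_0$. For $\delta_0\leq1$, we also have $\|\phi-\Lambda\|_{W^{1,p}(B_8)}\leq C$. Fix $s\in(2,p)$. By interpolation, $\|\phi-\Lambda\|_{W^{1,s}(B_8)}$ is as small as we wish if $\delta_0$ is small. By the Fubini theorem and the Morrey embedding on spheres, there are then good balls $B_{r_1}$ and $B_{r_2}$ such that
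\[
2<r_1<3,\qquad7<r_2<8,\qquad|\phi-\Lambda|<1\ \text{ on }\partial B_{r_1}\cup\partial B_{r_2}.
\]
The homotopy invariance of the degree gives $\imT(\phi,B_{r_1})\subset\Lambda(\overline{B_4})\subset\imT(\phi,B_{r_2})$. By Lemma \ref{lem:conf}(ii), we can apply Lemma \ref{lem:chain} with $O=B_2$ and $K=\Lambda(\overline{B_4})$.
\end{proof}

Even for $p>3$, interior points of the plate can be mapped to $\partial D$. The next lemma gives a condition under which these points are removable. It rests on an oscillation estimate on spheres, a classical tool for mappings of finite distortion \cite{HK}.

\begin{lemma}[Removability]\label{lem:rem}
If $a(p-3)\geq1$ and $J_\phi^{-a}\in L^1(\Omega_h)$, then $w\in W^{1,1}(\Omega_h;\R^3)$ and $\nabla w=\Gamma$.
\end{lemma}
\begin{proof}
Here $p>3$, so that $\phi$ is continuous and $D$ is bounded. Fix a compact set $K\subset\Omega_h$ and $r_0>0$ with $2r_0<\dist(K;\partial\Omega_h)$. The constants in this proof may depend on $\phi$, $K$ and $r_0$. Set $d_D:=\dist(\cdot\,;\R^3\setminus D)$ and $Y_\delta:=\phi(K)\cap\{d_D<\delta\}$.

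\textbf{Step 1 (Volume estimate).} We claim that
\begin{equation}\label{eq:vol}
|Y_\delta|\leq C\delta^{p/(p-1)}\qquad\text{for }0<\delta<1/2.
\end{equation}
Let $\xi=\phi(X)\in Y_\delta$ with $X\in K$, and let $B=B(X,r)$ with $r_0<r<2r_0$. Then $\phi(\partial B)$ meets $B(\xi,\delta)$. Otherwise, $\deg(\phi,B,\cdot)$ would be constant on $B(\xi,\delta)$. This constant would be nonzero, because almost all points near $X$ are mapped into $\imT(\phi,B)$. Lemma \ref{lem:conf}(ii) would then give $B(\xi,\delta)\subset D$, against $d_D(\xi)<\delta$.

Hence the function $f:=(2\delta-|\phi-\xi|)^+$ satisfies $\max_{\partial B}f\geq\delta$. It vanishes outside $A_\xi:=\{X\in\Omega_h:|\phi(X)-\xi|<2\delta\}$. For almost every $r$, the Gagliardo-Nirenberg inequality on $\partial B$ gives
\[
\|f\|_{L^\infty}\leq C\|f\|_{L^p}^{1-2/p}\|f\|_{W^{1,p}}^{2/p}.
\]
Since $\|f\|_{L^p}\leq\|f\|_{L^\infty}\mathcal H^2(A_\xi\cap\partial B)^{1/p}$, we infer
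\[
\delta^2\leq C\,\mathcal H^2(A_\xi\cap\partial B)^{1-2/p}\Big(\int_{A_\xi\cap\partial B}(1+|\nabla\phi|^p)\dd\mathcal H^2\Big)^{2/p}.
\]
Let $\mu$ be the finite measure on $\Omega_h$ with density $1+|\nabla\phi|^p+J_\phi^{-a}$. Integrating in $r$ and using the H\"older inequality, we get $\delta^2\leq C|A_\xi|^{1-2/p}\mu(A_\xi)^{2/p}$. Moreover, $\int_{A_\xi}J_\phi\leq|B(\xi,2\delta)|$, so that
\[
|A_\xi|\leq\Big(\int_{A_\xi}J_\phi\Big)^{\frac a{1+a}}\Big(\int_{A_\xi}J_\phi^{-a}\Big)^{\frac1{1+a}}\leq C\delta^{\frac{3a}{1+a}}\mu(A_\xi)^{\frac1{1+a}}.
\]
With $\sigma:=\frac a{1+a}(1-\frac2p)$, this yields $\delta^2\leq C\delta^{3\sigma}\mu(A_\xi)^{1-\sigma}$, that is,
\[
\delta^3\leq C\delta^{1/(1-\sigma)}\mu(A_\xi).
\]
Take a maximal $4\delta$-separated subset $\{\xi_j\}$ of $Y_\delta$. The sets $A_{\xi_j}$ are disjoint, and the balls $B(\xi_j,4\delta)$ cover $Y_\delta$. Summing over $j$, we obtain $|Y_\delta|\leq C\delta^{1/(1-\sigma)}$. The assumption $a(p-3)\geq1$ is equivalent to $\sigma\geq1/p$, and \eqref{eq:vol} follows.

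\textbf{Step 2 (Cut-off).} Let $\eta_\delta:=(d_D\circ\phi/\delta-1)^+\wedge1$. Then $\eta_\delta\to1$ almost everywhere as $\delta\to0$. Lemma \ref{lem:chain} applies on the open set $\{d_D\circ\phi>\delta/2\}$, and $\eta_\delta=0$ on the open set $\{d_D\circ\phi<\delta\}$. Hence
\[
\nabla(\eta_\delta w)=\eta_\delta\Gamma+w\otimes\nabla\eta_\delta\quad\text{in }\mathcal D'(\Omega_h).
\]
Let $V_\delta:=K\cap\{d_D\circ\phi<2\delta\}\cap\{w\neq0\}$. As $J_\phi\geq1/3$ on $V_\delta$, we have $|V_\delta|\leq3|Y_{2\delta}|$. By \eqref{eq:vol},
\[
\int_K|w||\nabla\eta_\delta|\dd X\leq\frac C\delta|V_\delta|^{1-1/p}\|\nabla\phi\|_{L^p(V_\delta)}\leq C\|\nabla\phi\|_{L^p(V_\delta)}\to0 .
\]
Since $K$ is arbitrary and $\Gamma\in L^1(\Omega_h)$, the lemma is proved.
\end{proof}

The following proposition is the only place where \eqref{eq:H} is needed.

\begin{proposition}[Compactness of magnetizations]\label{prop:mag}
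Assume \eqref{eq:H}, and let $q_h\in\mathcal Q_h$ satisfy $\sup_h\{E_h^\el(q_h)+E_h^\exc(q_h)\}<+\infty$. Then, up to subsequences, $z_h\to\zeta$ in $L^1(\Omega)$ for some $\zeta\in W^{1,2}(S;\Sph)$, and
\begin{equation}\label{eq:exc}
\int_S|\nabla'\zeta|^2\dd x'\leq\liminf_{h\to0^+}E_h^\exc(q_h).
\end{equation}
\end{proposition}
\begin{proof}
Set
\[
w_h:=T(m_h\circ y_h),\qquad N_h:=J_h^{1/2}\,\nabla m_h\circ y_h,\qquad H_h:=J_h^{-1/2}\,\nabla T(m_h\circ y_h).
\]
In the rescaled variables, the matrix $\Gamma$ in \eqref{eq:w} equals $H_hN_hF_h$. By Lemma \ref{lem:conf}(i), $\|N_h\|^2_{L^2(\Omega)}=E_h^\exc(q_h)$, so we may assume that $N_h\wk N$ in $L^2(\Omega)$. Recall that $|m_h\circ y_h|=1/J_h$. Thus $(H_h)$ is uniformly bounded and, by \eqref{eq:basic}, $H_h\to\Id$ and $w_h-z_h\to0$ in measure.

Fix a disc $S_0\subset\subset S$ and $0<\vartheta<1$, and let $\omega:=S_0\times\vartheta I$.

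\textbf{Step 1 (Cutting out the bad set).} We claim that there are Lipschitz functions $\eta_h\colon\omega\to[0,1]$ such that $\eta_h\to1$ in measure, $\nabla_h\eta_h\to0$ in $L^1(\omega)$, and
\begin{equation}\label{eq:cut}
\nabla_h(\eta_hw_h)=\eta_hH_hN_hF_h+w_h\otimes\nabla_h\eta_h\quad\text{in }\mathcal D'(\omega).
\end{equation}
If $a(p-3)\geq1$, we take $\eta_h=1$ and use Lemma \ref{lem:rem}.

Suppose that $\beta>1$. Let $r:=(1-\vartheta)h/16$, and let $\{X_j\}$ be a maximal $r$-separated subset of $\pi_h(\omega)$. The balls $B(X_j,r)$ cover $\pi_h(\omega)$. For small $h$, the balls $B(X_j,8r)$ lie in $\Omega_h$, and their overlap is bounded by a universal constant. Let $\mathcal B$ be the set of those centers at which \eqref{eq:rigidball} fails for $\phi_h=y_h\circ\pi_h^{-1}$. By \eqref{eq:ap1}, it has at most $Ch^{\beta+1}/r^3$ elements. Define
\[
\eta_h(x):=\big(\dist(\pi_h(x);\mathcal B)/r-1\big)^+\wedge1,
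\]
with $\eta_h=1$ if $\mathcal B$ is empty. On each ball $B(X_j,r)$, either Lemma \ref{lem:balls} applies or $\eta_h\circ\pi_h^{-1}$ vanishes. This proves \eqref{eq:cut}. Moreover, $|\{\eta_h\neq1\}|\leq Ch^\beta$ and $|\nabla_h\eta_h|\leq1/r$, so that
\[
\|\nabla_h\eta_h\|_{L^1(\omega)}\leq C(\vartheta)\,h^{\beta-1}\to0 .
\]

\textbf{Step 2 (Passage to the limit).} For every bounded matrix field $\Psi$, we have $\eta_hH_h^\top\Psi F_h^\top\to\Psi$ in $L^2(\omega)$ by \eqref{eq:basic}. Therefore \eqref{eq:cut} gives $\nabla_h(\eta_hw_h)\wk N$ in $L^1(\omega)$. By the Rellich theorem, $(\eta_hw_h)$ is relatively compact in $L^1(\omega)$. So is $(z_h)$, since $z_h-\eta_hw_h$ is bounded and tends to zero in measure.

Countably many sets $\omega$ cover $\Omega$, and $|z_h|=1$. A diagonal argument then gives $z_h\to\zeta$ in $L^1(\Omega)$, with $|\zeta|=1$. On each $\omega$, and thus on $\Omega$, we have $\partial_3\zeta=0$ and $\partial_i\zeta=Ne_i$ for $i=1,2$. Hence $\zeta\in W^{1,2}(S;\Sph)$, and \eqref{eq:exc} follows from the weak lower semicontinuity of the norm.
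\end{proof}

\begin{remark}[Homeomorphisms]\label{rem:homeo}
Suppose that $\phi$ is continuous and injective in $\Omega_h$, and let $B$ be a good ball. The connected set $\phi(B)$ does not meet $\phi(\partial B)$, so that $\phi(B)\subset\imT(\phi,B)\subset\Omega_h^\phi$ by Lemma \ref{lem:conf}(ii). Lemma \ref{lem:chain} then applies on every $O\subset\subset\Omega_h$, and \eqref{eq:cut} holds with $\eta_h=1$. The recovery sequences constructed below consist of diffeomorphisms. Hence, if $\mathcal Q_h$ is restricted to homeomorphisms, Theorems \ref{thm:gamma} and \ref{thm:min} hold for all $p>2$ and $\beta>0$.
\end{remark}

\begin{proposition}[Compactness of deformations]\label{prop:def}
Let $q_h\in\mathcal Q_h$ satisfy $\sup_hE_h^\el(q_h)<+\infty$ and $z_h\to\zeta$ in $L^1(\Omega)$, where $\zeta\in W^{1,2}(S;\Sph)$. Then, up to subsequences, $q_h\to(u,v,\zeta)\in\mathcal Q_0$ and $G_h\wk G$ in $L^2(\Omega)$. The strain $\Sigma:=G''+c_0\,\zeta'\otimes\zeta'$ satisfies
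\begin{equation}\label{eq:strain}
\int_I\Sigma\dd x_3\in\mathcal S(u,v)\quad\text{if }\beta<4,\qquad\Sigma=\mathcal E(u,v)-x_3(\nabla')^2v\quad\text{if }\beta\geq4 .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:growth} and \eqref{eq:ap3}, we may assume that $G_h\wk G$ in $L^2(\Omega)$, $u_h\wk u$ in $L^2(S)$ and $v_h\wk v$ in $W^{1,2}_0(S)$. By \eqref{eq:basic}, $\Xi_h^\top z_h\to\zeta$ in $L^2(\Omega)$. Hence \eqref{eq:id1} gives
\begin{equation}\label{eq:Sigma}
\Sigma_h\wk\Sigma\quad\text{in }L^1(\Omega).
\end{equation}

\textbf{Step 1 (F\"oppl regime).} Let $\beta<4$, $\nu\in\R^2$ and $0\leq\varphi\in C^\infty_c(\R^2)$. Since $u_h$ vanishes on $\partial S$, \eqref{eq:id3} yields
\[
-\int_S(u_h\cdot\nu)(\nabla'\varphi\cdot\nu)\dd x'+\frac12\int_S(\nabla'v_h\cdot\nu)^2\varphi\dd x'\leq\int_\Omega(\Sigma_h\nu\cdot\nu)\,\varphi\dd x .
\]
By lower semicontinuity and \eqref{eq:Sigma}, the same inequality holds for $u$, $v$ and $\Sigma$. This is the first claim in \eqref{eq:strain}.

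\textbf{Step 2 (Von K\'arm\'an regimes).} Let $\beta\geq4$, so that $\tau_h=\eps_h/h$. Let $P_h$ be given by Lemma \ref{lem:rig}(ii). By \eqref{eq:ap1} and \eqref{eq:ap2}, the fields $A_h:=(P_h-\Id)/\tau_h$ are bounded in $W^{1,2}(S)$, and $\|F_h-P_h\|_{L^2}\leq Ch\tau_h$. Up to subsequences,
\[
(F_h-\Id)/\tau_h\to A\quad\text{in }L^2(\Omega),\qquad A\in W^{1,2}(S;\R^{3\times3}).
\]
For $R\in SO(3)$ we have $\sym(R-\Id)=-\frac12(R-\Id)^\top(R-\Id)$. Hence $|\sym(P-\Id)|\leq C(\dist(P;SO(3))+|P-\Id|^2)$ for every matrix $P$, and therefore
\[
\|\sym(F_h-\Id)\|_{L^2}\leq C\eps_h+C\tau_h^2\|A_h\|^2_{L^4}\leq C\eps_h .
\]
It follows that $A$ is skew-symmetric. By the Korn inequality on each horizontal slice, it also follows that $U_h'/\eps_h$ is bounded in $L^2(I;W^{1,2}_0(S;\R^2))$. In particular, $u_h\wk u$ in $W^{1,2}_0(S;\R^2)$ and $A''=0$. Consequently,
\[
\nabla'v_h\to(A^\top e_3)'=\nabla'v,\qquad\nabla'U_h/\tau_h\to e_3\otimes\nabla'v,\qquad\partial_3U_h'/\eps_h\to(Ae_3)'=-\nabla'v,
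\]
all strongly in $L^2$. Thus $U_h'/\eps_h\wk u-x_3\nabla'v$ in $L^2(I;W^{1,2}_0(S;\R^2))$. This shows that $\nabla'v\in W^{1,2}_0(S;\R^2)$, so that $v\in W^{2,2}_0(S)$. Passing to the limit in \eqref{eq:id2}, we obtain the second claim in \eqref{eq:strain}.
\end{proof}

\subsubsection{Lower bound}
We begin with the magnetostatic energy. The deformed plate need not stay in a slab of height $O(h)$, so we straighten it first. After that, the argument is the one of \cite{GJ}, as adapted in \cite{B,BK}.

\begin{proposition}[Convergence of the magnetostatic energy]\label{prop:stray}
Let $q_h\in\mathcal Q_h$ satisfy $\sup_hE_h^\el(q_h)<+\infty$ and $z_h\to\zeta$ in $L^1(\Omega)$, where $\zeta\in W^{1,2}(S;\Sph)$. Then $E_h^\mg(q_h)\to\frac12\int_S|\zeta^3|^2\dd x'$.
\end{proposition}
\begin{proof}
\textbf{Step 1 (Flattening).} Let $b_h:=\int_IU_h\dd x_3\in W^{1,2}_0(S;\R^3)$, extended by zero. By \eqref{eq:basic}, $\|\nabla'b_h\|_{L^2}\to0$. By Lipschitz truncation \cite{AF}, for every $\ell>0$ there is a $C\ell$-Lipschitz map on $\R^2$ which agrees with $b_h$ outside a set of measure at most $C\ell^{-2}\|\nabla'b_h\|_{L^2}^2$. Choosing $\ell=\|\nabla'b_h\|_{L^2}^{1/2}+h$, we obtain maps $\widetilde b_h$ with
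\[
\mathrm{Lip}(\widetilde b_h)\to0,\qquad|\{\widetilde b_h\neq b_h\}|\to0 .
\]
For small $h$, the map $\Theta_h(x):=\pi_h(x)+\widetilde b_h(x')$ is a bi-Lipschitz homeomorphism of $\R^3$ with $\mathrm{Lip}(\Theta_h^{-1})\leq2/h$. Moreover, $K_h:=\nabla_h\Theta_h\to\Id$ uniformly.

Where $\widetilde b_h=b_h$, we have $y_h-\Theta_h=U_h-b_h$. By the Poincar\'e inequality in $x_3$,
\[
\|U_h-b_h\|_{L^2(\Omega)}\leq h\|F_h-\Id\|_{L^2(\Omega)}=o(h).
\]
Therefore $\Theta_h^{-1}\circ y_h\to\mathrm{id}$ in measure on $\Omega$.

Set $\mu_h:=\big((\chi_{\Omega^{y_h}}m_h)\circ\Theta_h\big)\det K_h$. Changing variables twice and using \eqref{eq:basic}, we find, for $\varphi\in C_c(\R^3)$,
\[
\int_{\R^3}\mu_h\varphi\dd x=\int_\Omega z_h\,\varphi(\Theta_h^{-1}\circ y_h)\dd x\to\int_\Omega\zeta\varphi\dd x,\qquad\int_{\R^3}|\mu_h|^2\dd x=(1+o(1))\int_\Omega J_h^{-1}\dd x\to|\Omega|.
\]
As $|\zeta|=1$, this proves that $\mu_h\to\chi_\Omega\zeta$ strongly in $L^2(\R^3)$.

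\textbf{Step 2 (Limiting stray field).} The fields $\gamma_h:=\nabla\psi_{m_h}\circ\Theta_h$ are bounded in $L^2(\R^3)$. Let $\gamma$ be the weak limit of a subsequence. Since $K_h^\top\gamma_h=\nabla_h(\psi_{m_h}\circ\Theta_h)$, we have
\[
\partial_3(K_h^\top\gamma_h)^i=h\,\partial_i(K_h^\top\gamma_h)^3\quad\text{in }\mathcal D'(\R^3),\qquad i=1,2.
\]
Thus $\partial_3\gamma'=0$, and $\gamma'=0$ because $\gamma\in L^2(\R^3)$. Testing \eqref{eq:max} with $\varphi\circ\Theta_h^{-1}$, where $\varphi\in C_c^\infty(\R^3)$, we get
\[
\int_{\R^3}(\gamma_h\det K_h-\mu_h)\cdot K_h^{-\top}(h\nabla_h\varphi)\dd x=0 .
\]
In the limit, $\partial_3(\gamma^3-\chi_\Omega\zeta^3)=0$, whence $\gamma^3=\chi_\Omega\zeta^3$. In particular, the whole sequence converges. Finally, testing \eqref{eq:max} with $\psi_{m_h}$ gives
\[
E_h^\mg(q_h)=\frac12\int_{\R^3}\mu_h\cdot\gamma_h\dd x\to\frac12\int_S|\zeta^3|^2\dd x'.\qedhere
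\]
\end{proof}

\begin{proposition}[Lower bound for the elastic energy]\label{prop:lb}
Along the subsequence given by Proposition \ref{prop:def}, we have $E_0^\el(u,v,\zeta)\leq\liminf_{h\to0^+}E_h^\el(q_h)$.
\end{proposition}
\begin{proof}
Let $\chi_h$ be the characteristic function of $\{|G_h|\leq\eps_h^{-1/2}\}$. Then $\chi_h\to1$ in measure and $\chi_hG_h\wk G$ in $L^2(\Omega)$. The Taylor expansion of $\Phi$ gives
\[
E_h^\el(q_h)\geq\frac12\int_\Omega Q(\chi_hG_h)\dd x-o(1)\|G_h\|^2_{L^2}.
\]
By convexity and the definition of $\Qr$,
\[
\liminf_{h\to0^+}E_h^\el(q_h)\geq\frac12\int_\Omega\Qr(\Sigma-c_0\,\zeta'\otimes\zeta')\dd x.
\]
We conclude by \eqref{eq:strain}. For $\beta<4$ we use the Jensen inequality in $x_3$. For $\beta\geq4$ we use $\int_Ix_3\dd x_3=0$ and $\int_Ix_3^2\dd x_3=1/12$.
\end{proof}

\subsubsection{Optimality of the lower bound}
In the F\"oppl regime, every admissible strain has to be realized by smooth displacements. The relaxation mechanism is that of \cite{CMM}, and the oscillations are corrugations of Nash-Kuiper type \cite{kuiper}. We give a proof valid on any Lipschitz section.

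\begin{lemma}[Approximation by wrinkles]\label{lem:wr}
Let $\beta<4$, $u\in L^2(S;\R^2)$, $v\in W^{1,2}_0(S)$ and $\Sigma\in\mathcal S(u,v)$. Then there are $u_k\in C_c^\infty(S;\R^2)$ and $v_k\in C_c^\infty(S)$ such that $u_k\to u$, $v_k\to v$ and $\mathcal E(u_k,v_k)\to\Sigma$ in $L^2(S)$.
\end{lemma}
\begin{proof}
\textbf{Step 1 (Regularization).} Since $S$ is Lipschitz, there are finitely many functions $0\leq\eta_j\in C_c^\infty(\R^2)$ with $\sum_j\eta_j=1$ near $\overline S$, vectors $n_j\in\R^2$ and a constant $c>0$ such that, for small $t>0$,
\[
\supp\eta_j\cap\big(\overline S+\overline{B(tn_j,ct)}\big)\subset S.
\]
Let $u^j$, $v^j$ and $\Sigma^j$ be the convolutions of $u$, $v$ and $\Sigma$ with a mollifier supported in $B(tn_j,ct)$. By the Jensen inequality, $\mathcal E(u^j,v^j)\leq\Sigma^j$ pointwise. For $\delta>0$, define
\[
\widetilde u:=\sum_j\eta_ju^j,\qquad\widetilde v:=(1+\delta)^{-1/2}\sum_j\eta_jv^j,\qquad g:=\sum_j(v^j-v)\nabla'\eta_j .
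\]
Then $\widetilde u$ and $\widetilde v$ are smooth and compactly supported in $S$. On $S$ we have $\sum_j\nabla'\eta_j=0$, so that $(1+\delta)^{1/2}\nabla'\widetilde v=\sum_j\eta_j\nabla'v^j+g$. By convexity,
\[
\nabla'\widetilde v\otimes\nabla'\widetilde v\leq\sum_j\eta_j\nabla'v^j\otimes\nabla'v^j+\delta^{-1}g\otimes g.
\]
Therefore
\[
\mathcal E(\widetilde u,\widetilde v)\leq\widetilde\Sigma:=\sum_j\eta_j\Sigma^j+\sum_j\sym\big((u^j-u)\otimes\nabla'\eta_j\big)+\frac1{2\delta}\,g\otimes g .
\]
As $t\to0$, we have $g\to0$ in $L^4(S)$, because $v\in L^4(\R^2)$. Choosing first $\delta$ and then $t$ small, we make $(\widetilde u,\widetilde v,\widetilde\Sigma)$ arbitrarily close to $(u,v,\Sigma)$ in $L^2(S)$.

\textbf{Step 2 (Corrugations).} The field $\widetilde\Sigma-\mathcal E(\widetilde u,\widetilde v)$ is positive semidefinite. Approximating it by simple functions and diagonalizing their values, we see that it is an $L^2$-limit of finite sums of terms $\alpha^2\nu\otimes\nu$, with $\alpha\in C_c^\infty(S)$ and $\nu\in\R^2$ a unit vector. We add these terms one at a time. For $s:=\lambda\,\nu\cdot x'$, let
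\[
v_\lambda:=\widetilde v+\frac{2\alpha}\lambda\sin s,\qquad u_\lambda:=\widetilde u-\frac{2\alpha}\lambda(\sin s)\,\nabla'\widetilde v-\frac{\alpha^2}{2\lambda}(\sin2s)\,\nu .
\]
These maps are smooth and compactly supported in $S$. Since $2\cos^2s-\cos2s=1$, we have, uniformly as $\lambda\to\infty$,
\[
(u_\lambda,v_\lambda)\to(\widetilde u,\widetilde v),\qquad\mathcal E(u_\lambda,v_\lambda)\to\mathcal E(\widetilde u,\widetilde v)+\alpha^2\nu\otimes\nu.
\]
Finitely many repetitions of this construction prove the lemma.
\end{proof}

\begin{proposition}[Recovery sequences]\label{prop:rec}
Claim (ii) of Theorem \ref{thm:gamma} holds for all $p>2$ and $\beta>0$.
\end{proposition}
\begin{proof}
\textbf{Step 1 (Smooth states).} Let $u\in C_c^\infty(S;\R^2)$, $v\in C_c^\infty(S)$, $\zeta\in C^1(\overline S;\Sph)$ and $b_0,b_1\in C_c^\infty(S;\R^3)$. On the slab $\R^2\times(-h,h)$, define
\[
\phi_h(X):=X+\eps_h\begin{pmatrix}u\\0\end{pmatrix}+\tau_h\begin{pmatrix}-X_3\nabla'v\\v\end{pmatrix}+\eps_hX_3\,b_0+\frac{\tau_h}2X_3^2\,b_1 ,
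\]
where all coefficients are evaluated at $X'$. We have $\|\phi_h-\mathrm{id}\|_{C^2}\leq C\tau_h$, and the slab is convex. Hence $\phi_h$ is a diffeomorphism onto its image for small $h$. It is the identity near $\partial S\times hI$, so it is a deformation, with deformed configuration $\phi_h(\Omega_h)$. We set
\[
y_h:=\phi_h\circ\pi_h,\qquad m_h:=(\zeta/J_{\phi_h})\circ\phi_h^{-1}.
\]
Then $q_h=(y_h,m_h)\in\mathcal Q_h$ and $z_h=\zeta$. Moreover, $u_h\to u$ and $v_h\to v$ in $C^1(\overline S)$. Since $\|J_{\phi_h}-1\|_{C^1}\to0$, we have $\nabla m_h\circ y_h\to(\nabla'\zeta\,|\,0)$ uniformly. Thus $E_h^\exc(q_h)\to\int_S|\nabla'\zeta|^2\dd x'$.

With the skew-symmetric matrix $A:=e_3\otimes(\nabla'v,0)-(\nabla'v,0)\otimes e_3$, we compute
\[
F_h=\Id+\tau_hA+\eps_h\big((\nabla'u)^\#+b_0\otimes e_3\big)+h\tau_hx_3\big(-((\nabla')^2v)^\#+b_1\otimes e_3\big)+O(h\eps_h).
\]
We have $A^\top A=(\nabla'v\otimes\nabla'v)^\#+|\nabla'v|^2e_3\otimes e_3$. Hence $(F_h^\top F_h-\Id)/(2\eps_h)\to B_0+\iota x_3B_1$ uniformly, where
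\[
B_0:=\mathcal E(u,v)^\#+\frac\kappa2|\nabla'v|^2e_3\otimes e_3+\sym(b_0\otimes e_3),\qquad B_1:=-((\nabla')^2v)^\#+\sym(b_1\otimes e_3).
\]
By \eqref{eq:id1}, $G_h+\frac{\eps_h}2G_h^2$ converges uniformly to $B_0-c_0\,\zeta\otimes\zeta+\iota x_3B_1$. So does $G_h$, because $\eps_hG_h\to0$ uniformly. Therefore
\[
E_h^\el(q_h)\to\frac12\int_SQ(B_0-c_0\,\zeta\otimes\zeta)\dd x'+\frac\iota{24}\int_SQ(B_1)\dd x'.
\]
Since $C_c^\infty$ is dense in $L^2$, the infimum of this limit over $b_0$ and $b_1$ is
\[
\widetilde E(u,v,\zeta):=\frac12\int_S\Qr\big(\mathcal E(u,v)-c_0\,\zeta'\otimes\zeta'\big)\dd x'+\frac\iota{24}\int_S\Qr\big((\nabla')^2v\big)\dd x'.
\]
The magnetostatic energy converges by Proposition \ref{prop:stray}.

\textbf{Step 2 (Diagonal argument).} Let $q_0=(u,v,\zeta)\in\mathcal Q_0$. As $S$ is two-dimensional, there are $\zeta_k\in C^1(\overline S;\Sph)$ with $\zeta_k\to\zeta$ in $W^{1,2}(S)$ \cite[Theorem 2.1]{haj}. If $\beta\geq4$, we take smooth compactly supported maps with $u_k\to u$ in $W^{1,2}(S)$ and $v_k\to v$ in $W^{2,2}(S)$. If $\beta<4$, we take $u_k$ and $v_k$ from Lemma \ref{lem:wr}, applied to the strain $\Sigma$ attaining $E_0^\el(q_0)$. In both cases, $\widetilde E(u_k,v_k,\zeta_k)\to E_0^\el(q_0)$.

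Step 1 and a diagonal argument yield $q_h\in\mathcal Q_h$ with $E_h(q_h)\to E_0(q_0)$ and $z_h\to\zeta$ in $L^1(\Omega)$. Also, $(u_h,v_h)\to(u,v)$ in $W^{1,2}(S)$ if $\beta\geq4$, and in $L^2(S)$ if $\beta<4$. In the latter case, $v_h\wk v$ in $W^{1,2}(S)$ by \eqref{eq:ap3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Compactness follows from Propositions \ref{prop:mag} and \ref{prop:def}. If $q_h\to q_0$, we pass to a subsequence realizing the lower limit of the energies. Then \eqref{eq:exc} and Propositions \ref{prop:stray} and \ref{prop:lb} give the lower bound. Claim (ii) is Proposition \ref{prop:rec}.
\end{proof}

\subsection{Convergence of almost minimizers}\label{sub:min}
Consider horizontal forces $f_h\in L^2(S;\R^2)$ and vertical forces $g_h\in L^2(S)$ such that
\[
h^{-\beta}\eps_hf_h\to f_0,\qquad h^{-\beta}\tau_hg_h\to g_0\qquad\text{in }L^2(S).
\]
Let $\mathsf h\colon\R^3\to\R^3$ be a bounded continuous external magnetic field. The work of the loads and its limit are
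\begin{align*}
\mathcal L_h(q)&:=\frac1{h^\beta}\int_\Omega\big(f_h\cdot(y'-x')+g_h\,y^3\big)\dd x+\frac1h\int_{\Omega^y}\mathsf h\cdot m\dd\xi,\\
\mathcal L_0(q_0)&:=\int_S\big(f_0\cdot u+g_0\,v+\mathsf h(x',0)\cdot\zeta\big)\dd x'.
\end{align*}
The total energies are $\mathcal F_h:=E_h-\mathcal L_h$ and $\mathcal F_0:=E_0-\mathcal L_0$.

\begin{theorem}[Convergence of almost minimizers]\label{thm:min}
Under the assumptions of Theorem \ref{thm:gamma}, we have $\inf_{\mathcal Q_h}\mathcal F_h\to\min_{\mathcal Q_0}\mathcal F_0$. If $q_h\in\mathcal Q_h$ satisfy $\mathcal F_h(q_h)-\inf_{\mathcal Q_h}\mathcal F_h\to0$, then, up to subsequences, $q_h\to q_0$ for a minimizer $q_0$ of $\mathcal F_0$.
\end{theorem}
\begin{proof}
For any $q_h\in\mathcal Q_h$, Lemma \ref{lem:conf}(i) gives
\[
\mathcal L_h(q_h)=\int_S\big(h^{-\beta}\eps_hf_h\cdot u_h+h^{-\beta}\tau_hg_h\,v_h\big)\dd x'+\int_\Omega\mathsf h(y_h)\cdot z_h\dd x.
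\]
By \eqref{eq:ap3}, it follows that $\mathcal F_h\geq\frac12E_h-C$ on $\mathcal Q_h$ for small $h$. If the energies $E_h(q_h)$ are bounded and $q_h\to q_0$, then $y_h\to(x',0)$ in $L^2(\Omega)$ by \eqref{eq:basic} and the Poincar\'e inequality. In this case, $\mathcal L_h(q_h)\to\mathcal L_0(q_0)$.

Theorem \ref{thm:gamma}(ii) now gives $\limsup_h\inf\mathcal F_h\leq\inf\mathcal F_0$. Hence almost minimizers have bounded energy. By Theorem \ref{thm:gamma}(i), a subsequence converges to some $q_0$, and $\mathcal F_0(q_0)\leq\liminf_h\inf\mathcal F_h$ along it. Since we can start from any subsequence, both claims follow.
\end{proof}

\section{Loss of compactness}\label{sec:sharp}

In this section we show that the threshold $\beta>1$ is optimal when $2<p<3$. We need a density that has no more than $p$-growth at moderate changes of volume:
\begin{equation}\label{eq:upper}
\Phi(\Xi)\leq C(1+|\Xi|^p)\qquad\text{whenever }1/2\leq\det\Xi\leq2 .
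\end{equation}
For every $a>1$, an example satisfying all our assumptions is
\[
\Phi(\Xi)=\dist^2(\Xi;SO(3))\vee\dist^p(\Xi;SO(3))+\big((\det\Xi)^{-a}-2\big)^+.
\]

\begin{theorem}[Sharpness of the threshold]\label{thm:sharp}
Let $2<p<3$ and $0<\beta\leq1$, and assume \eqref{eq:upper}. Then there are a disc $S_0\subset\subset S$ and states $q_h\in\mathcal Q_h$, with $y_h$ continuous and $\det\nabla_hy_h=1$, such that
\[
\sup_hE_h(q_h)<+\infty,\qquad z_h=(2\chi_{S_0}-1)\,e_1\quad\text{for all small }h.
\]
In particular, claim (i) of Theorem \ref{thm:gamma} fails.
\end{theorem}

The deformations will pinch the cross-section of the plate over $\partial S_0$ onto a fractal curve. We first construct a periodic model. Let $\mathbb B:=\R\times\overline I$, with points $s=(s_1,s_2)$. We call a map $\Psi\colon\mathbb B\to\R^2$ \emph{periodic} if $\Psi(s+2\pi e_1)=\Psi(s)+2\pi e_1$.

\begin{lemma}[Pinching]\label{lem:pinch}
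Let $2<p<3$. There are $t_*>0$, periodic maps $\Psi_t\colon\mathbb B\to\R^2$ for $t\in\R$, and an odd increasing homeomorphism $f$ of $\R$, such that the map $\Upsilon(s,t):=(\Psi_t(s),f(t))$ has the following properties:
\begin{enumerate}[(i)]
\item $\Upsilon$ is continuous, of class $W^{1,p}$ on bounded sets, and equal to the identity for $|t|\geq t_*$;
\item on $\{t\neq0\}$, it is injective and locally Lipschitz, with $\det\nabla\Upsilon=1$;
\item $1/f'(t)\to0$ as $t\to0$, and $\Psi_0(\mathbb B)$ has zero area.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1 (One corrugation).} Let $b$ be a large integer. For $\sigma\in[0,1]$, let $\gamma_\sigma$ be the arc-length parametrization, from left to right, of the graph of $x\mapsto\frac\sigma4\sin(bx)$, with $\gamma_\sigma(0)=0$. Let $\nu_\sigma$ be its upward unit normal and $\varkappa_\sigma$ its curvature. Then
\[
\gamma_\sigma(\cdot+2\pi\ell_\sigma)=\gamma_\sigma+2\pi e_1,\qquad1\leq\ell_\sigma\leq b,\qquad|\varkappa_\sigma|\leq b^2/4,\qquad|\varkappa_\sigma'|\leq b^4 ,
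\]
where $\ell_0=1$ and $\ell:=\ell_1\geq b/(2\pi)$. Choose $A\in[10b^2,10b^2+1]$ such that $N:=A\ell$ is an integer. For $|s_2|\leq1/(2A)$, define
\[
\Gamma_\sigma(s):=\gamma_\sigma(s_1)+n\,\nu_\sigma(s_1),\qquad n:=\frac{2s_2}{1+\sqrt{1-2\varkappa_\sigma(s_1)s_2}} .
\]
Thus $n-\varkappa_\sigma n^2/2=s_2$ and $|n|\leq1/A$, and $\Gamma_\sigma$ takes values in $\mathbb B$. We compute
\[
\partial_1\Gamma_\sigma=(1-\varkappa_\sigma n)\,\gamma_\sigma'+\frac{\varkappa_\sigma'n^2}{2(1-\varkappa_\sigma n)}\,\nu_\sigma,\qquad\partial_2\Gamma_\sigma=\frac{\nu_\sigma}{1-\varkappa_\sigma n}.
\]
Hence $\det\nabla\Gamma_\sigma=1$ and $\mathrm{Lip}(\Gamma_\sigma)\leq2$.

The map $\Gamma_\sigma$ is injective. Indeed, suppose that two points have the same image, and let $\Delta$ be the chord joining the corresponding points of the graph. Then $\Delta=n\nu-\widehat n\widehat\nu$, where $\nu$ and $\widehat\nu$ are the normals at its endpoints. By the Taylor formula, both $|\Delta\cdot\nu|$ and $|\Delta\cdot\widehat\nu|$ are at most $b^2|\Delta|^2/8$. Therefore $|\Delta|^2\leq b^2|\Delta|^2/(4A)$, so that $\Delta=0$ and $n=\widehat n$.

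Now define $\Lambda,\Theta_\sigma\colon\mathbb B\to\mathbb B$ by
\[
\Lambda(s):=\Gamma_1(s/A),\qquad\Theta_\sigma(s):=\begin{cases}(s_1,A^{-1-\sigma}s_2)&\text{if }-1\leq\sigma\leq0,\\ \Gamma_\sigma(\ell_\sigma s_1,s_2/A)&\text{if }0\leq\sigma\leq1.\end{cases}
\]
The map $\Lambda$ is injective and $(2/A)$-Lipschitz, has Jacobian $A^{-2}$, and satisfies $\Lambda(s+2\pi Ne_1)=\Lambda(s)+2\pi e_1$. Each $\Theta_\sigma$ is injective and periodic, and its Jacobian is a constant in $[1/A,1]$. The map $(\sigma,s)\mapsto\Theta_\sigma(s)$ is Lipschitz, with $\Theta_{-1}=\mathrm{id}$ and $\Theta_1(s)=\Lambda(Ns_1,s_2)$.

\textbf{Step 2 (Iteration).} Let $\lambda:=2(70b)^p$. Since $p<3$, we can fix $b$ so large that
\begin{equation}\label{eq:rates}
2\ell\leq70b,\qquad A/\ell\leq70b,\qquad2\lambda/A\leq70b.
\end{equation}
From now on, constants may depend on $b$. For $k\geq0$ and $\lambda^{-k-1}\leq t\leq\lambda^{-k}$, set
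\[
\Psi_t(s):=\Lambda^k\big(\Theta_{\sigma(t)}(N^ks_1,s_2)\big).
\]
Here $\Lambda^k$ is the $k$-th iterate of $\Lambda$, and $\sigma$ is affine with $\sigma(\lambda^{-k})=-1$ and $\sigma(\lambda^{-k-1})=1$. The definitions agree at common endpoints, and $\Psi_1=\mathrm{id}$. Each $\Psi_t$ is injective and periodic, and its Jacobian $j(t)$ does not depend on $s$. On the $k$-th interval,
\[
|\nabla\Psi_t|\leq C(2\ell)^k,\qquad|\partial_t\Psi_t|\leq C(2\lambda/A)^k,\qquad A^{-1}(\ell/A)^k\leq j(t)\leq(\ell/A)^k .
\]
By \eqref{eq:rates},
\[
\int_0^1\big(\|\nabla\Psi_t\|_\infty+\|\partial_t\Psi_t\|_\infty+1/j(t)\big)^p\dd t\leq C\sum_{k\geq0}\lambda^{-k}(70b)^{kp}<+\infty.
\]
In particular, $\Psi_t$ converges uniformly to some $\Psi_0$ as $t\to0^+$. For every $k$, the set $\Psi_0(\mathbb B)$ lies in the closed set $\Lambda^k(\mathbb B)$, whose area per period is $2\pi(\ell/A)^k$. Hence it has zero area.

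Since $1\leq\int_0^1\mathrm dt/j<+\infty$, we can extend $j$ to a Lipschitz function $j\geq1$ on $[1,+\infty)$ such that, for some $t_*>1$, we have $j=1$ on $[t_*,+\infty)$ and $\int_0^{t_*}\mathrm dt/j=t_*$. For $t\geq1$, we set $\Psi_t(s):=(s_1,j(t)s_2)$. Finally, we extend $\Psi_t$ and $j$ evenly in $t$, and we let $f$ be the primitive of $1/j$ with $f(0)=0$. Then $\det\nabla\Upsilon=jf'=1$, and all the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{Step 1 (Deformations).} After a translation, we may assume that $S_0=B(0,R)$ and $B(0,2R)\subset S$. Let $M:=\lceil1/h\rceil$. For $s_1\in\R/(2\pi M\mathbb Z)$, $s_2\in\R$ and $|t|\leq t_*$, consider the coordinates
\[
\mathcal C_h(s,t):=\Big(\sqrt{R^2+ht}\,\cos\frac{s_1}M,\ \sqrt{R^2+ht}\,\sin\frac{s_1}M,\ hs_2\Big).
\]
Their Jacobian is constant, with $|\nabla\mathcal C_h|\leq Ch$ and $|(\nabla\mathcal C_h)^{-1}|\leq C/h$. Write $t(X):=(|X'|^2-R^2)/h$. We define $\phi_h:=\mathcal C_h\circ\Upsilon\circ\mathcal C_h^{-1}$ on the ring $\mathcal R_h:=\{X\in\Omega_h:|t(X)|<t_*\}$, and $\phi_h:=\mathrm{id}$ on the rest of $\Omega_h$. By Lemma \ref{lem:pinch}, this map is continuous, belongs to $W^{1,p}$, and has unit Jacobian. It is injective and locally Lipschitz off the cylinder $\{t=0\}$. As the ring consists of $M$ periods,
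\begin{equation}\label{eq:ring}
\int_{\mathcal R_h}(1+|\nabla\phi_h|^p)\dd X\leq CMh^3\leq Ch^2 .
\end{equation}

We check \eqref{eq:div}. It holds off the cylinder, where $\phi_h$ is locally Lipschitz. Let $V:=(\adj\nabla\phi_h)\,g\circ\phi_h\in L^1(\Omega_h;\R^3)$. Differentiating the identity $t\circ\phi_h=f\circ t$, we find
\[
V\cdot\nabla t=\frac{(g\cdot\nabla t)\circ\phi_h}{f'(t)},
\]
which tends to zero uniformly as $t\to0$. Hence, if we multiply a test function by the cut-off $(|t|/\delta-1)^+\wedge1$, the extra term vanishes as $\delta\to0$. This proves \eqref{eq:div}, so that $\phi_h$ is a deformation.

\textbf{Step 2 (Magnetizations and energy).} Since $\phi_h$ is continuous, the open set $\Omega_h^{\phi_h}$ is contained in $\phi_h(\Omega_h)$. By Lemma \ref{lem:pinch}(iii), the latter set meets the cylinder $\{|\xi'|=R\}$ in a set of zero area. Therefore $\Omega_h^{\phi_h}$ does not meet the cylinder at all. We define $m_h:=e_1$ where $|\xi'|<R$, and $m_h:=-e_1$ where $|\xi'|>R$. This map is locally constant on $\Omega_h^{\phi_h}$, so it is a magnetization.

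Let $q_h:=(\phi_h\circ\pi_h,m_h)$. As $f$ preserves signs, $z_h=(2\chi_{S_0}-1)e_1$. We have $E_h^\exc(q_h)=0$ and $E_h^\mg(q_h)\leq|S|/2$. Outside the ring, the elastic density is $O(c_h^2)=O(h^\beta)$. By \eqref{eq:upper} and \eqref{eq:ring},
\[
E_h^\el(q_h)\leq C(1+h^{1-\beta}),
\]
which is bounded because $\beta\leq1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi, N. Fusco, \emph{An approximation lemma for $W^{1,p}$ functions}, in Material Instabilities in Continuum Mechanics, ed. J. M. Ball, Oxford University Press, 1988.

\bibitem{AKM} S. Almi, M. Kru\v z\'ik, A. Molchanova, \emph{Linearization in magnetoelasticity}, arXiv:2401.09586.

\bibitem{BHM} M. Barchiesi, D. Henao, C. Mora-Corral, \emph{Local invertibility in Sobolev spaces with applications to nematic elastomers and magnetoelasticity}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 743--816.

\bibitem{B} M. Bresciani, \emph{Linearized von K\'arm\'an theory for incompressible magnetoelastic plates}, Math. Models Methods Appl. Sci. \textbf{31} (2021), 1987--2037.

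\bibitem{Bq} M. Bresciani, \emph{Quasistatic evolution in magnetoelasticity under subcritical coercivity assumptions}, arXiv:2203.08744.

\bibitem{BDK} M. Bresciani, E. Davoli, M. Kru\v z\'ik, \emph{Existence results in large-strain magnetoelasticity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{40} (2023), 557--592.

\bibitem{BK} M. Bresciani, M. Kru\v z\'ik, \emph{A reduced model for plates arising as low-energy $\Gamma$-limit in nonlinear magnetoelasticity}, SIAM J. Math. Anal. \textbf{55} (2023), 3108--3168; arXiv:2109.04864.

\bibitem{brown} W. F. Brown, \emph{Magnetoelastic Interactions}, Springer, 1966.

\bibitem{carbou} G. Carbou, \emph{Thin layers in micromagnetism}, Math. Models Methods Appl. Sci. \textbf{11} (2001), 1529--1546.

\bibitem{CF} P. Cattiaux, M. Fradon, \emph{Entropy, reversible diffusion processes, and Markov uniqueness}, J. Funct. Anal. \textbf{138} (1996), 243--272.

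\bibitem{CMM} S. Conti, F. Maggi, S. M\"uller, \emph{Rigorous derivation of F\"oppl's theory for clamped elastic membranes leads to relaxation}, SIAM J. Math. Anal. \textbf{38} (2006), 657--680.

\bibitem{DKPS} E. Davoli, M. Kru\v z\'ik, P. Piovano, U. Stefanelli, \emph{Magnetoelastic thin films at large strains}, Contin. Mech. Thermodyn. \textbf{33} (2021), 327--341.

\bibitem{FG} I. Fonseca, W. Gangbo, \emph{Degree Theory in Analysis and Applications}, Oxford University Press, 1995.

\bibitem{FJM1} G. Friesecke, R. D. James, S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. \textbf{55} (2002), 1461--1506.

\bibitem{FJM2} G. Friesecke, R. D. James, S. M\"uller, \emph{A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence}, Arch. Ration. Mech. Anal. \textbf{180} (2006), 183--236.

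\bibitem{giang} T. H. Giang, \emph{Derivation of a linearly elastic elliptic membrane shell theory in the framework of magnetoelasticity}, arXiv:2608.30445.

\bibitem{GJ} G. Gioia, R. D. James, \emph{Micromagnetics of very thin films}, Proc. Roy. Soc. London Ser. A \textbf{453} (1997), 213--223.

\bibitem{haj} P. Haj{\l}asz, \emph{Sobolev mappings between manifolds and metric spaces}, in Sobolev Spaces in Mathematics I, ed. V. Maz'ya, Springer, 2009.

\bibitem{HK} S. Hencl, P. Koskela, \emph{Lectures on Mappings of Finite Distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem{KSZ} M. Kru\v z\'ik, U. Stefanelli, C. Zanini, \emph{Quasistatic evolution of magnetoelastic plates via dimension reduction}, Discrete Contin. Dyn. Syst. \textbf{35} (2015).

\bibitem{kuiper} N. H. Kuiper, \emph{On $C^1$-isometric imbeddings I}, Indag. Math. \textbf{17} (1955), 545--556.

\bibitem{strauss} M. J. Strauss, \emph{Variations of Korn's and Sobolev's inequalities}, in Partial Differential Equations, Proc. Sympos. Pure Math. 23, Amer. Math. Soc., 1973, 207--214.

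\bibitem{TU} E. Tasso, T. Unterberger, \emph{Effective theories for incompressible magnetoelastic shallow shells}, arXiv:2508.13916.

\end{thebibliography}
\end{document}
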